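\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\title[A short proof of a kinetic-fluid hydrodynamic limit]{A short proof of the hydrodynamic limit for a Vlasov-Fokker-Planck/Navier-Stokes system in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathbb I}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\mc}{\mathcal C}
\newcommand{\md}{\mathcal D}
\newcommand{\mf}{\mathcal F}
\newcommand{\mg}{\mathcal G}
\newcommand{\mh}{\mathcal H}
\newcommand{\mi}{\mathcal I}
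\newcommand{\mk}{\mathcal K}
\newcommand{\mo}{\mathcal O}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}
\newcommand{\intor}{\int_{\Omega\times\mathbb R^3}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Choi and Jung which derives the isothermal Euler/Navier-Stokes system from the Vlasov-Fokker-Planck/Navier-Stokes system in a bounded domain with specular reflection. One identity is applied to both the particles and the fluid, and the remainders are controlled by two elementary lemmas. The proof needs no preliminary uniform bounds, no boundary traces of the kinetic density, and no case distinction in the adiabatic exponent or in the size of the density. It gives a stability estimate for arbitrary data with an error $\mo(\e)$, which contains the original bound $\mo(\sqrt\e)$ for well-prepared data. One preparation hypothesis has to be taken in the form that the original argument requires: we show by an example that its printed form is insufficient.
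\end{abstract}

\maketitle
\allowdisplaybreaks
\tableofcontents

\section{Introduction}

This paper concerns a cloud of particles immersed in a viscous compressible fluid, in the regime of strong noise and strong local alignment. Let $\om\subset\R^3$ be a bounded domain with smooth boundary. The particle distribution $f^\e(x,\xi,t)$, the fluid density $n^\e(x,t)$ and the fluid velocity $v^\e(x,t)$ solve
\begin{equation}\label{kin}
\begin{aligned}
&\pa_t f^\e+\xi\cdot\nabla f^\e+\nabla_\xi\cdot((v^\e-\xi)f^\e)=\frac1\e\nabla_\xi\cdot\big(\nabla_\xi f^\e+(\xi-u^\e)f^\e\big),\\
&\pa_t n^\e+\nabla\cdot(n^\e v^\e)=0,\\
&\pa_t(n^\e v^\e)+\nabla\cdot(n^\e v^\e\otimes v^\e)+\nabla p(n^\e)-\Delta v^\e=\rho^\e(u^\e-v^\e).
\end{aligned}
\end{equation}
Here $0<\e\le1$, $p(n)=n^\gamma$ with $\gamma>1$, and
\[
\rho^\e:=\int_{\R^3}f^\e\,d\xi,\qquad \rho^\e u^\e:=\int_{\R^3}\xi f^\e\,d\xi,
\]
with $u^\e:=0$ where $\rho^\e=0$. The main result of Choi and Jung \cite[Theorem 1.3]{CJ} is a quantitative estimate for the limit $\e\to0$. Our aim is to give a simpler, self-contained proof of it.

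\subsection{Boundary conditions}
Let $r(x)$ be the outward unit normal and put $\mathcal R_x\xi:=\xi-2(\xi\cdot r(x))r(x)$. The wall reflects the particles specularly, and the fluid adheres to it:
\begin{equation}\label{bc}
f^\e(x,\xi,t)=f^\e(x,\mathcal R_x\xi,t)\quad\mbox{and}\quad v^\e(x,t)=0\qquad\mbox{for }x\in\pa\om .
\end{equation}
The first condition will enter only through the class of admissible test functions.

\subsection{Formal hydrodynamic limit}
The right-hand side of the kinetic equation drives $f^\e$ toward a Maxwellian
\[
M_{\rho,u}(\xi):=\rho\exp\Big(-\frac{|\xi-u|^2}2-c_0\Big),\qquad c_0:=\frac32\log(2\pi).
\]
One therefore expects the stress defect
\begin{equation}\label{defR}
R^\e:=\int_{\R^3}(\xi-u^\e)\otimes(\xi-u^\e)f^\e\,d\xi-\rho^\e\Id
\end{equation}
to vanish in the limit. The moment equations then close and give the two-phase system
\begin{equation}\label{lim}
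\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0, &&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla\rho=\rho(v-u),\\
&\pa_t n+\nabla\cdot(nv)=0, &&\pa_t(nv)+\nabla\cdot(nv\otimes v)+\nabla p(n)-\Delta v=\rho(u-v),
\end{aligned}
\end{equation}
with $u\cdot r=0$ and $v=0$ on $\pa\om$.

We fix some notation. The operators $\nabla$ and $\Delta$ act on $x$, $\Id$ is the identity matrix, and $A:B=\sum_{i,j}A_{ij}B_{ij}$. We write $D_w:=\pa_t+w\cdot\nabla$ and $[X]_0^t:=X(t)-X(0)$. The letter $C$ denotes constants that depend only on $T$, $\gamma$, $\om$ and the solution of \eqref{lim}.

The two phases have pressure laws $a\mapsto a^\kappa$, with $\kappa=1$ and $\kappa=\gamma$. Set $h_1(a):=a\log a$ and $h_\gamma(a):=a^\gamma/(\gamma-1)$. For $a\ge0$ and $b>0$, let
\begin{equation}\label{defP}
P_\kappa(a|b):=h_\kappa(a)-h_\kappa(b)-h_\kappa'(b)(a-b)=a\int_b^a y^{\kappa-2}\,dy-b^{\kappa-1}(a-b),
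\end{equation}
where the last expression is extended to $a=0$ by continuity. For densities $a,b$ and velocities $w,z$, let
\[
E_\kappa(a,w):=\int_\om\Big(\frac a2|w|^2+h_\kappa(a)\Big)dx,\qquad
E_\kappa(a,w|b,z):=\int_\om\Big(\frac a2|w-z|^2+P_\kappa(a|b)\Big)dx.
\]
Finally, $U:=(\rho,\rho u,n,nv)$ and $E(U):=E_1(\rho,u)+E_\gamma(n,v)$. We define $U^\e$, $U_0$ and $U_0^\e$ in the same way, the subscript $0$ indicating initial data.

\subsection{Main results}
The entropy of \eqref{kin} and the relative Fisher information are
\[
\mf(t):=\intor f^\e\Big(\log f^\e+\frac{|\xi|^2}2\Big)dxd\xi+E_\gamma(n^\e,v^\e),\qquad
\mi(t):=\intor\frac{|\nabla_\xi f^\e+(\xi-u^\e)f^\e|^2}{f^\e}\,dxd\xi .
\]

\begin{definition}\label{Dweak}
A triple $(f^\e,n^\e,v^\e)$ with $f^\e,n^\e\ge0$ and $\mf(0)<\infty$ is a weak solution of \eqref{kin}--\eqref{bc} on $[0,T]$ if the following hold, the last three for each $t\in[0,T]$.
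\begin{itemize}
\item[(i)] $f^\e$ is bounded, $f^\e\in\mc([0,T];L^1(\om\times\R^3))$, and $|\xi|^2f^\e\in L^\infty(0,T;L^1(\om\times\R^3))$.
\item[(ii)] $n^\e\in\mc([0,T];L^1(\om))\cap L^\infty(0,T;L^\gamma(\om))$, $v^\e\in L^2(0,T;H^1_0(\om))$, $n^\e|v^\e|^2\in L^\infty(0,T;L^1(\om))$, and $n^\e v^\e$ is weakly continuous from $[0,T]$ to $L^1(\om)$.
\item[(iii)] If $\varphi\in\mc_c^2(\bar\om\times\R^3\times[0,T])$ and $\varphi(x,\xi,s)=\varphi(x,\mathcal R_x\xi,s)$ for $x\in\pa\om$, then
\begin{multline*}
\Big[\intor f^\e\varphi\,dxd\xi\Big]_0^t=\int_0^t\!\intor f^\e\big(\pa_s\varphi+\xi\cdot\nabla\varphi+(v^\e-\xi)\cdot\nabla_\xi\varphi\big)\,dxd\xi ds\\
+\frac1\e\int_0^t\!\intor f^\e\big(\Delta_\xi\varphi+(u^\e-\xi)\cdot\nabla_\xi\varphi\big)\,dxd\xi ds .
\end{multline*}
\item[(iv)] If the scalar $\phi$ and the vector field $\psi$ belong to $\mc^2(\bar\om\times[0,T])$ and $\psi=0$ on $\pa\om$, then
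\begin{multline*}
\Big[\int_\om n^\e(\phi+v^\e\cdot\psi)\,dx\Big]_0^t=\int_0^t\!\int_\om n^\e(D_{v^\e}\phi+v^\e\cdot D_{v^\e}\psi)\,dxds\\
+\int_0^t\!\int_\om\Big(\big(p(n^\e)\Id-\nabla v^\e\big):\nabla\psi+\rho^\e(u^\e-v^\e)\cdot\psi\Big)dxds .
\end{multline*}
\item[(v)] The entropy inequality holds:
\begin{equation}\label{ent}
\mf(t)+\int_0^t\Big(\frac1\e\mi+\intor|v^\e-\xi|^2f^\e\,dxd\xi+\int_\om|\nabla v^\e|^2\,dx\Big)ds\le\mf(0)+3t\|f_0^\e\|_{L^1}.
\end{equation}
\end{itemize}
\end{definition}

These are the solutions used in \cite{CJ}. Items (i)--(iv) follow from \cite[Definition 1.1]{CJ} by a cutoff in time. Inequality \eqref{ent} is part of the existence theorem there, and it is the starting point of the proof of the limit; see the proof of \cite[Lemma 2.2]{CJ}. By that existence theorem \cite[Theorem 1.1]{CJ}, which is written for $\e=1$ and applied to each $\e$, a weak solution exists if $\gamma>3/2$, $0\le f_0^\e\in L^1\cap L^\infty$, $0\le n_0^\e\in L^1$ and $\mf(0)<\infty$.

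\begin{definition}\label{Dstrong}
A strong solution of \eqref{lim} on $[0,T]$ is a solution $(\rho,u,n,v)\in\mc^2(\bar\om\times[0,T])$ with $\inf\rho>0$, $\inf n>0$, and $u\cdot r=0$, $v=0$ on $\pa\om$.
\end{definition}

The strong solutions in \cite[Theorem 1.3]{CJ} lie in $\bigcap_{k=0}^s\mc^k([0,T];H^{s-k}(\om))$ with $s\ge4$, so they are of this kind. As in that theorem, we take both solutions as given. The existence theory is neither used in our proof nor reproved.

We measure the distance between the two solutions by
\begin{align*}
\mh(t)&:=E_1(\rho^\e,u^\e|\rho,u)+E_\gamma(n^\e,v^\e|n,v),\qquad
\mk(t):=\intor f^\e\log\frac{f^\e}{M_{\rho^\e,u^\e}}\,dxd\xi,\\
\md(t)&:=\int_\om|\nabla(v^\e-v)|^2\,dx+\int_\om\rho^\e|(u^\e-v^\e)-(u-v)|^2\,dx .
\end{align*}
All three are nonnegative. Expanding the logarithm gives
\begin{equation}\label{split}
\mf+c_0\|f^\e\|_{L^1}=E(U^\e)+\mk .
\end{equation}

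\begin{theorem}\label{Tmain}
Let $T>0$, $\gamma>1$ and $0<\e\le1$. Let $(f^\e,n^\e,v^\e)$ be a weak solution of \eqref{kin}--\eqref{bc} and $(\rho,u,n,v)$ a strong solution of \eqref{lim} on $[0,T]$. Then, for all $t\in[0,T]$,
\begin{equation}\label{stab}
\mh(t)+\mk(t)+\int_0^t\Big(\md+\frac1\e\mi\Big)ds\le C\big(\mh(0)+\mk(0)+\e\big).
\end{equation}
In particular, assume that the data are well prepared:
\begin{itemize}
\item[{\bf(H1)}] $\mf(0)+c_0\|f_0^\e\|_{L^1}-E(U_0^\e)=\mo(\sqrt\e)$,
\item[{\bf(H2)}] $E_1(\rho_0^\e,u_0^\e|\rho_0,u_0)+E_\gamma(n_0^\e,v_0^\e|n_0,v_0)=\mo(\sqrt\e)$.
\end{itemize}
Then there is a constant $C_*$, independent of $\e$ and $t\in[0,T]$, such that
\begin{equation}\label{rate}
\begin{aligned}
&\int_\om\rho^\e|u^\e-u|^2\,dx+\int_\om n^\e|v^\e-v|^2\,dx+\int_\om\int_\rho^{\rho^\e}\frac{\rho^\e-y}y\,dydx\\
&\quad+\int_\om\Big(n^\e\int_n^{n^\e}\frac{p(y)}{y^2}\,dy-\frac{p(n)}n(n^\e-n)\Big)dx\\
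&\quad+\int_0^t\!\int_\om|\nabla(v^\e-v)|^2\,dxds+\int_0^t\!\int_\om\rho^\e|(u^\e-v^\e)-(u-v)|^2\,dxds\le C_*\sqrt\e .
\end{aligned}
\end{equation}
\end{theorem}

If \eqref{ent} is assumed only for almost every $t$, the same proof gives the conclusions for almost every $t$.

\begin{corollary}\label{Cmain}
In the setting of Theorem \ref{Tmain}, if $\mh(0)+\mk(0)\le1$, then
\[
\sup_{0\le t\le T}\big(\|f^\e-M_{\rho,u}\|_{L^1}+\|U^\e-U\|_{L^1}\big)\le C\big(\mh(0)+\mk(0)+\e\big)^{1/2}.
\]
\end{corollary}

Estimate \eqref{rate} and hypothesis {\bf(H2)} are those of \cite[Theorem 1.3]{CJ}. Hypothesis {\bf(H1)} differs from the one printed there, which reads $\mg_0=\mo(\sqrt\e)$ in the notation
\[
\mg_c:=\mf(0)+c\|f_0^\e\|_{L^1}-E(U_0)+\int_\om(\rho_0^\e-\rho_0)\,dx .
\]
The difference comes from two slips in the estimate of the term $K_2$ in \cite[Section 2.3.1]{CJ}. That estimate uses $E(U^\e)\le\mf$, which by \eqref{split} fails for Maxwellians unless the constant $c_0$ is included. It also evaluates $[E(U^\e)]_0^t$ with $E(U_0)$ in place of $E(U^\e_0)$. Once both are corrected, the quantity which that argument needs to be $\mo(\sqrt\e)$ is exactly the one in {\bf(H1)}. The change cannot be avoided: with the printed hypothesis the theorem is false, and restoring $c_0$ alone does not repair it.

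\begin{proposition}\label{Pex}
Let $|\om|=1$, $(\rho,u,n,v)\equiv(1,0,1,0)$ and $c\in\{0,c_0\}$. For small $\e$ there are smooth bounded initial data of finite mass and entropy, satisfying $\mg_c=0$ and {\bf(H2)}, such that every weak solution with these data obeys
\[
\sup_{0\le t\le\e}\mh(t)\ge C^{-1}\e^{1/4}.
\]
\end{proposition}

\begin{remark}
Since $\mh$ is the remainder in the first-order Taylor expansion of $E$ at $U$, \eqref{split} gives
\[
|\mg_{c_0}-\mk(0)-\mh(0)|\le C\|U_0^\e-U_0\|_{L^1}.
\]
Assume {\bf(H2)}. If $\|U_0^\e-U_0\|_{L^1}=\mo(\sqrt\e)$, as under the alternative hypothesis {\rm(H2)$'$} of \cite{CJ}, then {\bf(H1)} is equivalent to $\mg_{c_0}=\mo(\sqrt\e)$. In general one only has $\|U_0^\e-U_0\|_{L^1}=\mo(\e^{1/4})$, by \eqref{L1} below. The condition $\mg_{c_0}=\mo(\sqrt\e)$ and \eqref{stab} then give \eqref{rate} with $\e^{1/4}$ in place of $\sqrt\e$, and Proposition \ref{Pex} shows that this is optimal.
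\end{remark}

Let us describe the earlier work and what we take from it. The relative entropy method is due to Dafermos \cite{Da}; see also Yau \cite{Y}. It was applied to limits of Fokker-Planck equations in \cite{BV,MV,KMT}, and to kinetic-fluid systems with local alignment in \cite{CCK,CJ0,CJ,SY}. The bound on $R^\e$ by the Fisher information is taken from Karper, Mellet and Trivisa \cite{KMT}. For alignment models without a fluid, Shvydkoy \cite{Sh} shortened the argument by working with the full kinetic relative entropy, and Shvydkoy and Tan \cite{ST} obtained in this way the rate $\mo(\e)$ on the torus; see also \cite{CJ1} for other scalings. We follow them in keeping $\mk$ and $\mi$ in the Gr\"onwall argument, and the error $\e$ in \eqref{stab} is due to this device. The use of the strong solution as a test function is the technique of Feireisl, Jin and Novotn\'y \cite{FJN} for weak-strong uniqueness; see also \cite{Ge,Wi}. From \cite{CJ} we keep the observation that $\rho^\e|v^\e-v|^2$ is controlled by the relative drag and the relative kinetic energy.

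The proof is thus still a relative entropy argument. It is simpler in three respects.
\begin{itemize}
\item[(a)] \emph{One computation serves both phases.} Each phase is a barotropic fluid with an extra stress, equal to $R^\e$ or $-\nabla v^\e$. Lemma \ref{Lphase} replaces the entropy flux calculus and the boundary integrals of \cite[Lemma 2.4]{CJ}. It also replaces the two separate computations that a combination of \cite{ST} and \cite{FJN} would require.
\item[(b)] \emph{No uniform bounds are proved beforehand.} The source term $3t\|f_0^\e\|_{L^1}$ in \eqref{ent} combines with the drag dissipation to produce the trace of $R^\e$. So there is a single kinetic error, and it is estimated by the quantities in \eqref{stab} themselves. This removes the a priori bounds and the modified entropy inequality of \cite[Lemmas 2.1--2.3]{CJ}, and the a priori step of \cite[Section 3.1]{ST}.
\item[(c)] \emph{One inequality controls both densities.} The squared Hellinger distance is \eqref{defP} at $\kappa=1/2$, up to a weight, and hence it is dominated by every relative pressure (Lemma \ref{Lhel}). Such comparisons of divergences are classical in information theory. Here this one replaces \cite[Lemma 2.5]{CJ}, the cases $\gamma\le2$ and $\gamma>2$, the Sobolev inequalities in the coupling terms, and the division of $\om$ according to the size of the density in \cite{CJ,FJN,Wi}.
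\end{itemize}

Section \ref{sec2} contains the complete proofs of Theorem \ref{Tmain} and Corollary \ref{Cmain}. Proposition \ref{Pex}, which they do not use, is proved in Appendix \ref{app}.

\section{Hydrodynamic limit: one identity for two phases}\label{sec2}

\subsection{Entropy and stress estimates}
We begin with the only estimate of kinetic nature. Let
\[
\Theta^\e:=\int_{\R^3}|\xi-u^\e|^2f^\e\,d\xi=3\rho^\e+R^\e:\Id .
\]

\begin{lemma}\label{Lstress}
We have $\mk\ge0$, $\|\Theta^\e\|_{L^1}\le4\mk+8\|\rho^\e\|_{L^1}$ and, for almost every $t$, $\|R^\e\|_{L^1}^2\le\|\Theta^\e\|_{L^1}\,\mi$.
\end{lemma}

\begin{proof}
Integrate the inequality $f^\e\log(f^\e/G)\ge f^\e-G$ in $\xi$, with $G=M_{\rho^\e,u^\e}e^{\lambda|\xi-u^\e|^2}$ and $\lambda<1/2$. This gives
\[
\int_{\R^3}f^\e\log\frac{f^\e}{M_{\rho^\e,u^\e}}\,d\xi\ge\lambda\Theta^\e+\big(1-(1-2\lambda)^{-3/2}\big)\rho^\e .
\]
The values $\lambda=0$ and $\lambda=1/4$ yield the first two claims. In particular, $\mf$ is bounded below by \eqref{split}, so all dissipation terms in \eqref{ent} are finite.

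Let $J:=\nabla_\xi f^\e+(\xi-u^\e)f^\e$. For almost every $(x,t)$, both $|J|^2/f^\e$ and $(1+|\xi|^2)f^\e$ are integrable in $\xi$, and hence so is $(1+|\xi|)|\nabla_\xi f^\e|$. Integration by parts gives
\[
R^\e=\int_{\R^3}(\xi-u^\e)\otimes J\,d\xi,
\]
and the last claim follows from the Cauchy-Schwarz inequality.
\end{proof}

For each fixed $\e$, Definition \ref{Dweak} and \eqref{split} now show that $\mh,\mk\in L^\infty(0,T)$, that $\md,\mi\in L^1(0,T)$, and that
\begin{equation}\label{integr}
(1+|\xi|^2+|u^\e|^2+|v^\e|^2)f^\e\in L^1(\om\times\R^3\times(0,T)).
\end{equation}
These facts justify the manipulations below. We never use the size of the corresponding norms.

\subsection{Relative entropy inequality}
We first put the two phases in the same form.

\begin{lemma}\label{Lmom}
Let $\phi,\psi\in\mc^2(\bar\om\times[0,T])$ and $t\in[0,T]$. The identity
\begin{equation}\label{phase}
\Big[\int_\om a(\phi+w\cdot\psi)\,dx\Big]_0^t=\int_0^t\!\int_\om\Big(a(D_w\phi+w\cdot D_w\psi)+(a^\kappa\Id+S):\nabla\psi+g\cdot\psi\Big)dxds
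\end{equation}
holds in each of the following cases:
\begin{align*}
&(a,w,\kappa,S,g)=\big(\rho^\e,\,u^\e,\,1,\,R^\e,\,-\rho^\e(u^\e-v^\e)\big) &&\mbox{and}\quad\psi\cdot r=0\mbox{ on }\pa\om,\\
&(a,w,\kappa,S,g)=\big(n^\e,\,v^\e,\,\gamma,\,-\nabla v^\e,\,\rho^\e(u^\e-v^\e)\big) &&\mbox{and}\quad\psi=0\mbox{ on }\pa\om .
\end{align*}
\end{lemma}

\begin{proof}
The second case is Definition \ref{Dweak}(iv). For the first, let $\chi\in\mc_c^\infty(\R^3)$ be radial and equal to $1$ near the origin, and put $\varphi=(\phi+\xi\cdot\psi)\chi(\xi/N)$. This function is admissible in Definition \ref{Dweak}(iii), because $|\mathcal R_x\xi|=|\xi|$ and $\mathcal R_x\xi\cdot\psi=\xi\cdot\psi$ on $\pa\om$. As $N\to\infty$, we have $\nabla_\xi\varphi\to\psi$ and $\Delta_\xi\varphi\to0$ pointwise and boundedly, while $|\varphi|+|\pa_t\varphi+\xi\cdot\nabla\varphi|$ is bounded by a fixed multiple of $1+|\xi|^2$. By \eqref{integr}, we may pass to the limit by dominated convergence. The term of order $1/\e$ disappears since $\int(u^\e-\xi)f^\e\,d\xi=0$. What remains is \eqref{phase}, since $\int\xi\otimes\xi f^\e\,d\xi=\rho^\e u^\e\otimes u^\e+\rho^\e\Id+R^\e$ by \eqref{defR}.
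\end{proof}

The choice $\phi=1$, $\psi=0$ shows that $\|f^\e\|_{L^1}$ is conserved. Next we compare one phase with a smooth flow.

\begin{lemma}\label{Lphase}
Let $b,z\in\mc^2(\bar\om\times[0,T])$ satisfy $b>0$ and $\pa_tb+\nabla\cdot(bz)=0$, and set $F:=D_zz+\nabla h_\kappa'(b)$. In either case of Lemma \ref{Lmom}, if $z$ satisfies the boundary condition imposed on $\psi$, then
\begin{align*}
\big[E_\kappa(a,w|b,z)-E_\kappa(a,w)\big]_0^t
&=-\int_0^t\!\int_\om\Big(a(w-z)\otimes(w-z)+(\kappa-1)P_\kappa(a|b)\Id+S\Big):\nabla z\,dxds\\
&\quad-\int_0^t\!\int_\om\big(g\cdot z+a(w-z)\cdot F\big)\,dxds .
\end{align*}
\end{lemma}

\begin{proof}
Take $\phi=|z|^2/2-h_\kappa'(b)$ and $\psi=-z$. Since $bh_\kappa'(b)-h_\kappa(b)=b^\kappa$, we have
\[
E_\kappa(a,w|b,z)-E_\kappa(a,w)=\int_\om a(\phi+w\cdot\psi)\,dx+\int_\om b^\kappa\,dx .
\]
The equation for $b$ and the condition $z\cdot r=0$ give
\[
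D_zh_\kappa'(b)=-\kappa b^{\kappa-1}\nabla\cdot z\quad\mbox{and}\quad\frac d{dt}\int_\om b^\kappa\,dx=-(\kappa-1)\int_\om b^\kappa\,\nabla\cdot z\,dx .
\]
Writing $D_w=D_z+(w-z)\cdot\nabla$, we find
\begin{align*}
D_w\phi+w\cdot D_w\psi&=-(w-z)\cdot D_wz-D_wh_\kappa'(b)\\
&=-(w-z)\cdot F-(w-z)\otimes(w-z):\nabla z+\kappa b^{\kappa-1}\nabla\cdot z .
\end{align*}
Insert this in \eqref{phase} and add $[\int_\om b^\kappa\,dx]_0^t$. The coefficient of $-\nabla\cdot z$ is $a^\kappa-\kappa ab^{\kappa-1}+(\kappa-1)b^\kappa$, which equals $(\kappa-1)P_\kappa(a|b)$.
\end{proof}

From now on, $\tu:=u^\e-u$, $\tv:=v^\e-v$, and $B:=(\Delta v+\rho(u-v))/n$. The field $B$ is bounded.

\begin{proposition}\label{Prel}
For $t\in[0,T]$,
\begin{equation}\label{rel}
[\mh+\mk]_0^t+\int_0^t\Big(\md+\frac1\e\mi\Big)ds\le\int_0^t(I_1+I_2+I_3)\,ds,
\end{equation}
where
\begin{align*}
I_1&:=-\int_\om\Big(\rho^\e\tu\otimes\tu:\nabla u+n^\e\tv\otimes\tv:\nabla v+(\gamma-1)P_\gamma(n^\e|n)\nabla\cdot v\Big)dx,\\
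I_2&:=-\int_\om R^\e:(\nabla u+\Id)\,dx,\\
I_3&:=\int_\om\big((\rho^\e-\rho)(u-v)-(n^\e-n)B\big)\cdot\tv\,dx .
\end{align*}
\end{proposition}

\begin{proof}
Put $d:=u-v$ and $d^\e:=u^\e-v^\e$, so that $d^\e-d=\tu-\tv$. We have
\[
\int_{\R^3}|v^\e-\xi|^2f^\e\,d\xi=\rho^\e|d^\e|^2+3\rho^\e+R^\e:\Id .
\]
By \eqref{split} and conservation of mass, the entropy inequality \eqref{ent} therefore reads
\[
[E(U^\e)+\mk]_0^t+\frac1\e\int_0^t\mi\,ds\le-\int_0^t\!\int_\om\big(|\nabla v^\e|^2+\rho^\e|d^\e|^2+R^\e:\Id\big)\,dxds .
\]
Add to it Lemma \ref{Lphase} for the particles, with $(b,z,F)=(\rho,u,-d)$, and for the fluid, with $(b,z,F)=(n,v,B)$. These values of $F$ come from \eqref{lim}. The bracket on the left becomes $[\mh+\mk]_0^t$. On the right, since $\tv\in H_0^1(\om)$, we may write
\[
-\int_\om n^\e\tv\cdot B\,dx=\int_\om\big(\nabla\tv:\nabla v-\rho\,\tv\cdot d-(n^\e-n)\tv\cdot B\big)\,dx .
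\]
The viscous terms and the drag terms then complete to squares:
\begin{align*}
-|\nabla v^\e|^2+\nabla v^\e:\nabla v+\nabla\tv:\nabla v&=-|\nabla\tv|^2,\\
-\rho^\e|d^\e|^2+\rho^\e d^\e\cdot d+\rho^\e\tu\cdot d-\rho\,\tv\cdot d&=-\rho^\e|\tu-\tv|^2+(\rho^\e-\rho)\tv\cdot d .
\end{align*}
The two squares give $-\md$, and the remaining terms are $I_1+I_2+I_3$.
\end{proof}

\subsection{Hydrodynamic limit}
The following lemma is all that we need about the relative pressures.

\begin{lemma}\label{Lhel}
For $\kappa\ge1$, $a\ge0$ and $b>0$, we have $(\sqrt a-\sqrt b)^2\le b^{1-\kappa}P_\kappa(a|b)$. Consequently,
\begin{equation}\label{hel}
(a-b)^2\le2(a+b)\,b^{1-\kappa}P_\kappa(a|b)\qquad\mbox{and}\qquad a\le2b+2b^{1-\kappa}P_\kappa(a|b).
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity and continuity, we may take $b=1$ and $a>0$. The oriented integral $\int_1^ay^{\kappa-2}\,dy$ is nondecreasing in $\kappa$, since its derivative is $\int_1^ay^{\kappa-2}\log y\,dy\ge0$. Hence \eqref{defP} gives
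\[
P_\kappa(a|1)\ge a\int_1^ay^{-3/2}\,dy-(a-1)=(\sqrt a-1)^2 .
\]
For \eqref{hel}, use $(\sqrt a+\sqrt b)^2\le2(a+b)$ and $a\le2b+2(\sqrt a-\sqrt b)^2$.
\end{proof}

\subsubsection{Proof of Theorem \ref{Tmain}}
We estimate the three terms in \eqref{rel}.

\medskip
\noindent$\diamond$ (Estimate of $I_1$): Since $\nabla u$ and $\nabla v$ are bounded, $I_1\le C\mh$.

\medskip
\noindent$\diamond$ (Estimate of $I_2$): The second inequality in \eqref{hel} gives $\|\rho^\e\|_{L^1}\le C(1+\mh)$. By Lemma \ref{Lstress},
\[
I_2\le C(1+\mh+\mk)^{1/2}\,\mi^{1/2}\le\frac1{2\e}\mi+C\e(1+\mh+\mk).
\]

\medskip
\noindent$\diamond$ (Estimate of $I_3$): Applying the first inequality in \eqref{hel} to both densities, we get
\[
I_3\le C\int_\om\big(|\rho^\e-\rho|+|n^\e-n|\big)|\tv|\,dx\le C\mh^{1/2}\Big(\int_\om(\rho^\e+n^\e+\rho+n)|\tv|^2\,dx\Big)^{1/2}.
\]
The last integral is at most $C(\mh+\md)$. Indeed, $\rho^\e|\tv|^2\le2\rho^\e|\tu|^2+2\rho^\e|\tu-\tv|^2$, the term $n^\e|\tv|^2$ is part of $2\mh$, and $\int_\om(\rho+n)|\tv|^2\,dx\le C\|\nabla\tv\|_{L^2}^2$ by the Poincar\'e inequality. Thus $I_3\le C\mh+\frac12\md$.

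\medskip
Since $\e\le1$, these bounds turn \eqref{rel} into
\[
[\mh+\mk]_0^t+\frac12\int_0^t\Big(\md+\frac1\e\mi\Big)ds\le C\int_0^t(\mh+\mk)\,ds+C\e,
\]
and Gr\"onwall's lemma gives \eqref{stab}. By \eqref{split}, hypotheses {\bf(H1)} and {\bf(H2)} say that $\mk(0)$ and $\mh(0)$ are $\mo(\sqrt\e)$. By \eqref{defP}, the left-hand side of \eqref{rate} is at most $2\mh(t)+\int_0^t\md\,ds$. This proves \eqref{rate}. \qed

\subsubsection{Proof of Corollary \ref{Cmain}}
For each phase, $|aw-bz|\le a|w-z|+|a-b||z|$. Together with \eqref{hel} and the Cauchy-Schwarz inequality, this gives
\begin{equation}\label{L1}
\|U^\e-U\|_{L^1}^2\le C(1+\mh)\mh .
\end{equation}
Moreover, expanding the logarithm shows that
\[
\intor P_1(f^\e|M_{\rho,u})\,dxd\xi=\mk+E_1(\rho^\e,u^\e|\rho,u).
\]
So \eqref{hel} also gives $\|f^\e-M_{\rho,u}\|_{L^1}^2\le C(1+\mh)(\mh+\mk)$. The corollary now follows from \eqref{stab}. \qed

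\appendix

\section{Proof of Proposition \ref{Pex}}\label{app}

We place in $f_0^\e$ an oscillation of wavelength $\e$ that does not affect $\rho_0^\e$ or $u_0^\e$. Within time $\e$, transport passes it on to the density or the momentum.

\medskip
\noindent$\bullet$ (Step A: The data) Choose $\theta\ge1$ with $\frac12(\theta-1-\log\theta)=c_0-c$, and let $G(\xi)$ be the centered Gaussian probability density with covariance matrix $\operatorname{diag}(1,\theta,1)$. Put
\[
k:=1-e^{-1},\qquad q(\xi):=\cos(k\xi_1)-e^{-k^2/2},\qquad f_0^\e:=G(\xi)\big(1+\e^{1/8}\cos(x_1/\e)\,q(\xi)\big).
\]
The function $q$ is even, $|q|\le2$, and $\int qG\,d\xi_1=0$. Hence $f_0^\e>0$ for small $\e$, $\rho_0^\e=1$ and $u_0^\e=0$. Since $\log(G/M_{1,0})$ depends only on $\xi_2$, we have
\[
\mk(0)=c_0-c+\eta,\qquad\mbox{where}\quad\eta:=\intor f_0^\e\log\frac{f_0^\e}G\,dxd\xi .
\]
The inequalities $0\le(1+y)\log(1+y)-y\le y^2$ give $0\le\eta\le4\e^{1/4}$. Take
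\[
v_0^\e:=0,\qquad n_0^\e:=\big(1-(\gamma-1)\eta\big)^{1/\gamma}.
\]
Then $E(U_0^\e)-E(U_0)=-\eta$, so $\mg_c=0$ by \eqref{split}. Also $\mh(0)=P_\gamma(n_0^\e|1)\le C\eta^2\le C\sqrt\e$, which is {\bf(H2)}.

\medskip
\noindent$\bullet$ (Step B: The lower bound) Consider any weak solution with these data, and set
\[
\sigma:=\sup_{0\le t\le\e}\big(\|\rho^\e-1\|_{L^1}+\|\rho^\e u^\e\|_{L^1}\big).
\]
By \eqref{stab} and Lemma \ref{Lstress}, the quantities $\mh$, $\|\Theta^\e\|_{L^1}$ and $\int_0^T\md\,ds$ are bounded independently of $\e$. So is the integral of $(|\xi|^2+|v^\e-\xi|^2)f^\e$ over $\om\times\R^3\times(0,T)$. As the mass equals $1$, the Cauchy-Schwarz inequality yields
\begin{equation}\label{short}
\int_0^\e\!\intor(|\xi|+|v^\e-\xi|)f^\e\,dxd\xi ds\le C\sqrt\e .
\end{equation}
Let $\alpha(\tau):=1-e^{-\tau}$, $\beta(\tau):=\int_0^\tau\alpha(y)^2\,dy$, and
\[
\Phi(x,\xi,t):=e^{-\beta(\tau)}\cos\big(x_1/\e+\alpha(\tau)\xi_1\big),\qquad\tau:=1-t/\e .
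\]
For $0\le t\le\e$ we have $|\Phi|\le1$ and $|\nabla_\xi\Phi|\le1$. Since $\alpha'=1-\alpha$ and $\beta'=\alpha^2$,
\[
\pa_t\Phi+\xi\cdot\nabla\Phi+\frac1\e\big(\Delta_\xi\Phi-\xi\cdot\nabla_\xi\Phi\big)=0 .
\]
Fix $\zeta\in\mc_c^\infty(\om)$ with $\int_\om\zeta\,dx=1$. We test the kinetic equation with $\zeta\Phi$, using the velocity cutoff from Lemma \ref{Lmom}, and obtain
\[
\Big[\intor f^\e\zeta\Phi\,dxd\xi\Big]_0^\e=\int_0^\e\!\intor f^\e\Big(\Phi\,\xi\cdot\nabla\zeta+\zeta\Big(v^\e-\xi+\frac{u^\e}\e\Big)\cdot\nabla_\xi\Phi\Big)dxd\xi ds .
\]
By \eqref{short}, the right-hand side is $\mo(\sqrt\e+\sigma)$. At $t=\e$, the integral in the bracket equals
\[
\int_\om\rho^\e\zeta\cos(x_1/\e)\,dx=\mo(\sigma+\e).
\]
At $t=0$, since $\alpha(1)=k$ and $f_0^\e$ is even in $\xi_1$, it equals
\[
e^{-\beta(1)}\int_\om\zeta\cos\frac{x_1}\e\,\Big(e^{-k^2/2}+Q\e^{1/8}\cos\frac{x_1}\e\Big)dx=\frac12Qe^{-\beta(1)}\e^{1/8}+\mo(\e),
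\]
where $Q:=\int q^2G\,d\xi>0$. Therefore $\e^{1/8}\le C(\sigma+\sqrt\e)$, and so $\sigma\ge C^{-1}\e^{1/8}$ for small $\e$. By \eqref{L1}, this implies $\sup_{0\le t\le\e}\mh(t)\ge C^{-1}\e^{1/4}$. \qed

\begin{thebibliography}{99}

\bibitem{BV} F. Berthelin and A. Vasseur, From kinetic equations to multidimensional isentropic gas dynamics before shocks, SIAM J. Math. Anal. 36 (2005), 1807--1835.

\bibitem{CCK} J. A. Carrillo, Y.-P. Choi, and T. K. Karper, On the analysis of a coupled kinetic-fluid model with local alignment forces, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 273--307.

\bibitem{CJ0} Y.-P. Choi and J. Jung, Asymptotic analysis for Vlasov-Fokker-Planck/compressible Navier-Stokes equations with a density-dependent viscosity, arXiv:1901.01221.

\bibitem{CJ} Y.-P. Choi and J. Jung, Asymptotic analysis for a Vlasov-Fokker-Planck/Navier-Stokes system in a bounded domain, arXiv:1912.13134. (Statements and numbering refer to the arXiv text.)

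\bibitem{CJ1} Y.-P. Choi and J. Jung, A unified relative entropy framework for macroscopic limits of Vlasov-Fokker-Planck equations, arXiv:2510.17455.

\bibitem{Da} C. M. Dafermos, The second law of thermodynamics and stability, Arch. Rational Mech. Anal. 70 (1979), 167--179.

\bibitem{FJN} E. Feireisl, B. J. Jin, and A. Novotn\'y, Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier-Stokes system, J. Math. Fluid Mech. 14 (2012), 717--730.

\bibitem{Ge} P. Germain, Weak-strong uniqueness for the isentropic compressible Navier-Stokes system, J. Math. Fluid Mech. 13 (2011), 137--146.

\bibitem{KMT} T. K. Karper, A. Mellet, and K. Trivisa, Hydrodynamic limit of the kinetic Cucker-Smale flocking model, Math. Models Methods Appl. Sci. 25 (2015), 131--163.

\bibitem{MV} A. Mellet and A. Vasseur, Asymptotic analysis for a Vlasov-Fokker-Planck/compressible Navier-Stokes system of equations, Comm. Math. Phys. 281 (2008), 573--596.

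\bibitem{Sh} R. Shvydkoy, Global hypocoercivity of kinetic Fokker-Planck-Alignment equations, arXiv:2107.10322.

\bibitem{ST} R. Shvydkoy and C. Tan, Isothermal hydrodynamic limit for kinetic flocking models with nonlinear velocity alignment, arXiv:2609.30457.

\bibitem{SY} Y. Su and L. Yao, Hydrodynamic limit for compressible Navier-Stokes-Vlasov-Poisson equations with local alignment force, arXiv:2511.06792.

\bibitem{Wi} E. Wiedemann, Weak-strong uniqueness in fluid dynamics, arXiv:1705.04220.

\bibitem{Y} H.-T. Yau, Relative entropy and hydrodynamics of Ginzburg-Landau models, Lett. Math. Phys. 22 (1991), 63--80.

\end{thebibliography}

\end{document}
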